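# Semi-Invariant Rings: UFD and One-Parameter Summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be an irreducible component of a module variety of a finite dimensional algebra in characteristic zero. Paquette, Prasad and Wehlau showed that $\mathrm{SI}(Q,\mathcal C)$ is a complete intersection if $\mathcal C$ is factorial and its maximal orbits have codimension one. We allow orbits of any codimension, provided that each summand of a general module depends on at most one parameter, and we ask only that $\mathrm{SI}(Q,\mathcal C)$ be a UFD. The first condition holds for every component over a tame algebra. We determine exactly which rings occur. All are complete intersections, and the singular ones have codimension at most $|Q_0|-4$, which is sharp. For linear actions of connected reductive groups with constant invariants and maximal orbits of codimension one, we prove that the semi-invariant ring is a polynomial ring or a trinomial hypersurface whose degrees form a Dynkin triple. We conclude with an application to hereditary algebras.

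## 1. Introduction

Throughout, $\mathbb K$ is an algebraically closed field of characteristic zero, and $A=\mathbb KQ/R$ is given by a finite quiver $Q=(Q_0,Q_1)$ and an admissible ideal $R$. The $A$-modules of dimension vector $\beta$ form an affine variety $\mathrm{rep}_\beta(Q,R)$ with an action of $\mathrm{GL}_\beta$. Each irreducible component $\mathcal C$ has a ring of semi-invariants $\mathrm{SI}(Q,\mathcal C)=\mathbb K[\mathcal C]^{\mathrm{SL}_\beta}$. This ring contains the homogeneous coordinate rings of all of King's moduli spaces of $\mathcal C$ [Kin94].

If $\mathcal C$ is a vector space with a dense orbit, then $\mathrm{SI}(Q,\mathcal C)$ is a polynomial ring, by Sato and Kimura [SK77]. Our starting point is the following result [PPW23, Theorem A].

**Theorem (Paquette–Prasad–Wehlau).** *If $\mathbb K[\mathcal C]$ is a UFD and the maximal orbits in $\mathcal C$ have codimension one, then $\mathrm{SI}(Q,\mathcal C)$ is a complete intersection. Its codimension is two less than the number of monomials in the minimal weight space of dimension two.*

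We impose the condition on orbits one direct summand at a time. Say that $\mathcal C$ has **one-parameter summands** if
$$\mathcal C=\overline{\mathcal C_1\oplus\cdots\oplus\mathcal C_n},$$
where each $\mathcal C_i\subseteq\mathrm{rep}_{\beta_i}(Q,R)$ is irreducible, closed and $\mathrm{GL}_{\beta_i}$-stable, and contains an orbit of codimension at most one. The theorem above concerns $n=1$.

For an integer $m\ge1$, integers $\mathbf p=(p_1,\dots,p_k)$ with $k\geq 0$ and $p_i\ge2$, and distinct scalars $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_k)$, put
$$T(m,\mathbf p,\boldsymbol\lambda)=\frac{\mathbb K[u_0,\dots,u_m,\ x_{ij}\mid 1\le i\le k,\ 1\le j\le p_i]}{\big(x_{i1}\cdots x_{ip_i}-(u_0+\lambda_iu_1+\dots+\lambda_i^mu_m)\mid 1\le i\le k\big)}.$$
Rings of this form appear for Euclidean quivers and for canonical and concealed-canonical algebras [SW00, SW99, DL00, Bob15]. Our main result says that, under a factoriality assumption, they account for all algebras.

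**Theorem A.** *Suppose that $\mathcal C$ has one-parameter summands and that $\mathrm{SI}(Q,\mathcal C)$ is a UFD. Then*
$$\mathrm{SI}(Q,\mathcal C)\cong \mathbb K[y_1,\dots,y_s]\otimes\bigotimes_{a=1}^rT(m_a,\mathbf p_a,\boldsymbol\lambda_a),\qquad m_1+\dots+m_r\le n.$$
*This ring is a complete intersection of codimension $\sum_a\max(0,k_a-m_a-1)$, where $k_a$ is the length of $\mathbf p_a$. If the codimension is positive, it is at most $|Q_0|-4$, and this bound is sharp. Conversely, every such tensor product is a UFD and is the semi-invariant ring of an irreducible component with one-parameter summands.*

If $\mathbb K[\mathcal C]$ is a UFD, then so is $\mathrm{SI}(Q,\mathcal C)$ [PV94, Theorem 3.17]. The case $n=1$ therefore contains the theorem of [PPW23]. The monomials counted there are the products $x_{i1}\cdots x_{ip_i}$ when $k\ge2$. Allowing arbitrary $n$ gives the following.

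**Corollary.** *Let $A$ be tame and let $\mathcal C$ be any irreducible component of any of its module varieties. If $\mathrm{SI}(Q,\mathcal C)$ is a UFD, then it is one of the complete intersections of Theorem A.*

Some hypothesis is needed here, since Kraśkiewicz and Weyman [KW11] found string algebras with semi-invariant rings that are not complete intersections.

The closest general results are the following.

- Hausen, Herppich and Süß [HHS11] classified factorial algebras with a grading of complexity one and constant degree zero part. This also yields the complete intersection property for $n=1$; see [Pan99] for related earlier work. Their trinomial relations may involve higher powers of the variables, as in $x_1x_2+x_3x_4+x_5^2$. Theorem A excludes such powers, and it covers gradings of arbitrary complexity $\sum m_a$.
- Derksen and Weyman [DW11] and Chindris and Kinser [CK18] describe the moduli space for a single weight by means of symmetric powers. Section 3.1 adapts this idea to all weights at once.
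- The passage from a quotient to generators and relations in Sections 3.2 and 3.3 is modelled on the description of Cox rings by Hausen and Süß [HS10].

The result of [PPW23] is also formulated there for connected reductive groups. For linear actions we show that one equation always suffices.

**Theorem B.** *Let $V$ be a representation of a connected reductive group $G$, with $\mathbb K[V]^G=\mathbb K$ and with maximal orbits of codimension one. Then $\mathbb K[V]^{[G,G]}$ is a polynomial ring or a hypersurface. In the second case, its equation is a sum of three monomials in disjoint sets of variables, whose degrees $N_1,N_2,N_3\ge2$ satisfy*
$$\frac1{N_1}+\frac1{N_2}+\frac1{N_3}>1.$$

For an isotropic Schur root of an acyclic quiver, this is due to Paquette and Weyman [PW18], who used exceptional sequences. Our proof uses differential operators and no classification of representations. Together, the two theorems treat any number of isotropic roots.

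**Theorem C.** *Let $Q$ be acyclic, and suppose that every Schur root in the canonical decomposition of $\beta$ is real or isotropic. Then $\mathrm{SI}(Q,\beta)$ is a tensor product of a polynomial ring and of hypersurfaces*
$$x_1\cdots x_{p_1}+y_1\cdots y_{p_2}+z_1\cdots z_{p_3}=0,\qquad p_i\ge2,\quad \tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}>1.$$
*The number of hypersurface factors is at most the number of isotropic roots that occur exactly once.*

## 2. Preliminaries

In Sections 2 and 3, $\mathcal C$ may be any irreducible closed $\mathrm{GL}_\beta$-stable subset of $\mathrm{rep}_\beta(Q,R)$. Write $S=\mathrm{SI}(Q,\mathcal C)=\bigoplus_\sigma S_\sigma$. This is a finitely generated domain graded by the characters of $\mathrm{GL}_\beta$. An element $\sigma\in\mathbb Z^{Q_0}$ stands for the character $\prod_x\det(g_x)^{\sigma(x)}$.

The semisimple module $0\in\mathcal C$ is the only closed orbit. Hence $S_0=\mathbb K$ and each $S_\sigma$ is finite dimensional. Units of $S$ are homogeneous, and semi-invariants of nontrivial weight vanish at $0$, so $S^*=\mathbb K^*$. Factors of homogeneous elements are homogeneous. By the *codimension* of $S$ we mean its embedding dimension at the vertex minus its dimension.

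Let $\Lambda$ be the group generated by the weights of $S$. Let $F$ be the field of ratios of semi-invariants of equal weight. Inverting a set of homogeneous generators turns $S$ into a Laurent polynomial ring in $\operatorname{rank}\Lambda$ variables over its weight zero part, and the latter has fraction field $F$. Thus
$$\dim S=\operatorname{trdeg}F+\operatorname{rank}\Lambda. \tag{1}$$
By taking common denominators, we see that $F$ is generated by the ratios from a single nonzero weight space. Both facts also hold for the quotient of $S$ by a homogeneous prime ideal.

**Lemma 2.1.** *Let $\mathfrak p\subset S$ be a homogeneous prime ideal. The weights of $S/\mathfrak p$ generate a saturated subgroup $\Lambda'$ of the character group of $\mathrm{GL}_\beta$.*

*Proof.* Choose a point $y\in\mathcal V(\mathfrak p)$ at which none of the homogeneous generators outside $\mathfrak p$ vanishes. Its stabilizer $H$ in the torus $\mathrm{GL}_\beta/\mathrm{SL}_\beta$ is the common kernel of the characters in $\Lambda'$. So it suffices to show that $H$ is connected.

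Let $\mathrm{SL}_\beta\cdot M$ be the unique closed $\mathrm{SL}_\beta$-orbit in $\mathcal C$ over $y$. An element of $\mathrm{GL}_\beta$ fixes $y$ exactly when it preserves this orbit, that is, when it lies in $\mathrm{SL}_\beta\cdot\operatorname{Aut}_A(M)$. Hence $H$ is the image of $\operatorname{Aut}_A(M)$. This group is connected, being open in the vector space $\operatorname{End}_A(M)$. ∎

Let $P_0,P_1$ be projective modules. In the basis of indecomposable projectives, $\sigma=[P_0]-[P_1]$ is an element of $\mathbb Z^{Q_0}$. If $\sum_x\sigma(x)\beta(x)=0$, then each $\varphi\in W=\operatorname{Hom}_A(P_1,P_0)$ defines an element of $S_\sigma$ by
$$c^\varphi(M)=\det\operatorname{Hom}_A(\varphi,M).$$
We call the scalar multiples of these functions *determinantal*. Products of determinantal semi-invariants are determinantal.

We use the theorem that every weight space is spanned by determinantal semi-invariants [DW00, SVdB01, DZ01]; see [Dom02, Theorem 3.2] for algebras with relations. It applies to $\mathcal C$ because restriction of semi-invariants is surjective in characteristic zero. We record two further facts.

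**(D1)** *After adding a large free module to both $P_0$ and $P_1$, the $c^\varphi$ with $\varphi\in W$ span $S_\sigma$.* Indeed, finitely many determinants span $S_\sigma$. Up to sign, these are unchanged by adding identity blocks, and by adding or deleting projective summands at vertices where $\beta$ vanishes.

**(D2)** *If $\mathcal C=\overline{\mathcal C_1\oplus\dots\oplus\mathcal C_n}$ and some $c^\varphi$ with $\varphi\in W$ is nonzero on $\mathcal C$, then*
$$c^\varphi(M_1\oplus\dots\oplus M_n)=\pm\prod_i c^\varphi(M_i)\qquad(\varphi\in W,\ M_i\in\mathcal C_i),$$
*with a fixed sign.* Indeed, the matrix is block diagonal, and it can be invertible only if all the blocks are square.

## 3. One-parameter summands and UFD

Assume that $\mathcal C=\overline{\mathcal C_1\oplus\dots\oplus\mathcal C_n}$ has one-parameter summands. For each $i$, choose a smooth projective curve $Y_i$ and a rational map $M_i:Y_i\dashrightarrow\mathcal C_i$ such that the orbits meeting its image are dense in $\mathcal C_i$.

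If $\mathcal C_i$ has a dense orbit, we take a constant map. Otherwise, the orbits of codimension one fill a dense open set, and we take the smooth projective model of an irreducible curve meeting two of them. The closure of the union of the orbits through this curve is irreducible and contains two distinct prime divisors, so it equals $\mathcal C_i$.

Put $Z=Y_1\times\dots\times Y_n$ and $M(t)=\bigoplus_iM_i(t_i)$. Evaluation at $M(t)$ is injective on each weight space. It therefore embeds $F$ in $\mathbb K(Z)$.

### 3.1. A Common Quotient for All Weights

Consider a product $X=\prod_a\operatorname{Sym}^{m_a}B_a$ of symmetric powers of curves. For $b\in B_a$, let $H_{a,b}\subset X$ be the prime divisor of points whose $a$-th cycle contains $b$. The next proposition does not need factoriality.

**Proposition 3.1.1.** *There are smooth projective curves $B_1,\dots,B_r$ and positive integers $m_a$ with $\sum m_a\le n$ such that $F$ is the function field of $X=\prod_a\operatorname{Sym}^{m_a}B_a$, and the following hold.*

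1. *If $S_\sigma\ne0$ and $\xi$ is a scheme point of $X$, then there is a nonzero $s_0\in S_\sigma$ with $s_0^{-1}S_\sigma\subseteq\mathcal O_{X,\xi}$.*
2. *If $c,c'$ are nonzero determinantal semi-invariants of equal weight, then every component of the divisor of $c/c'$ is some $H_{a,b}$.*

*Proof.* Let $S_\sigma\neq0$ and choose $W$ as in (D1). For general $t_i$, the function $\varphi\mapsto c^\varphi(M_i(t_i))$ is a nonzero form on $W$. Since $Y_i$ is a smooth curve, this defines a morphism $\delta_i$ from $Y_i$ to a projective space of forms. We regard the points of that space as effective divisors on $W$.

The linear map $S_\sigma^*\to\mathbb K[W]$ sending $\theta$ to $\varphi\mapsto\theta(c^\varphi)$ is injective by (D1). By (D2), it identifies the evaluation map $\rho_\sigma:Z\dashrightarrow\mathbb P(S_\sigma^*)$ with
$$t\longmapsto\delta_1(t_1)+\dots+\delta_n(t_n).$$
In particular, $\rho_\sigma$ is a morphism for every such $\sigma$.

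Now fix a weight $\sigma$ whose ratios generate $F$, so that $F$ is the function field of $\rho_\sigma(Z)$. Subtract from $\delta_i$ the largest effective divisor contained in all its values, and call the resulting morphism $\varepsilon_i$. It is either zero or nonconstant. Let $I$ be the set of indices for which it is nonconstant, and put $\Gamma_i=\varepsilon_i(Y_i)$ for $i\in I$.

Divide $I$ into classes according to equality of the curves $\Gamma_i$. Let $m_a$ be the size of the $a$-th class, and let $B_a$ be the normalization of its curve. Then $\rho_\sigma$ factors as
$$Z\xrightarrow{\ \pi\ }X\longrightarrow\rho_\sigma(Z).$$
The map $\pi$ is a projection followed by a finite surjection of smooth varieties. Hence it is faithfully flat.

We claim that $X\to\rho_\sigma(Z)$ is birational. Let $\Omega$ be an algebraic closure of the function field of $\prod_{i\in I}\Gamma_i$, and let $(E_i)$ be the generic $\Omega$-point. Suppose that $(E_i')$ is another $\Omega$-point with $\sum E_i=\sum E_i'$. For a divisor $N$ over $\Omega$, let $L(N)\subseteq\Omega$ be the algebraic closure of its field of definition over $\mathbb K$. If $N$ is a component of $E$, then $L(N)\subseteq L(E)$.

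It follows that $L(\sum E_i)=\Omega$, which has transcendence degree $|I|$. Each $L(E_i')$ has transcendence degree at most one. These fields must therefore be pairwise distinct and of transcendence degree one, as the $L(E_i)$ are. In particular, $E_i'$ is a generic point of $\Gamma_i$.

No component $N$ of $E_i$ is defined over $\mathbb K$, since it would then be contained in every value of $\varepsilon_i$. Thus $L(N)=L(E_i)$, and the same holds for the $E_i'$. Both decompositions of the divisor $\sum E_i$ are therefore obtained by grouping its components $N$ according to $L(N)$. So $(E_i')$ is a permutation of $(E_i)$. If $E_j'=E_i$, this point is generic on both $\Gamma_j$ and $\Gamma_i$, so the permutation preserves the classes. The map is thus generically injective, and the claim follows in characteristic zero.

To prove (1), let $\sigma$ be arbitrary again and choose $z\in Z$ over $\xi$. Since $\rho_\sigma$ is a morphism, there is $s_0$ with $s_0^{-1}S_\sigma\subseteq\mathcal O_{Z,z}$. Faithful flatness gives $F\cap\mathcal O_{Z,z}=\mathcal O_{X,\xi}$.

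To prove (2), use (D2) to write the pullback of $c/c'$ as $\prod_ig_i(t_i)$ with $g_i\in\mathbb K(Y_i)^*$. Each component of the divisor of $c/c'$ is then dominated by a divisor $\{t_i=\text{constant}\}$ of $Z$. The image of such a divisor is $X$ if $i\notin I$, and is some $H_{a,b}$ if $i\in I$. ∎

For the rest of this section, $S$ is a UFD.

**Lemma 3.1.2.** *Each $B_a$ is a projective line. Hence $X=\prod_a\mathbb P^{m_a}$.*

*Proof.* The Laurent polynomial ring used to derive (1) is a UFD, and hence so is its weight zero part. Thus $X$ has a dense open subset with trivial class group, and $\operatorname{Pic}X$ is finitely generated.

Map $B_a$ to $X$ by moving one point of the $a$-th cycle and fixing all other points. For all but finitely many $b$, the divisor $H_{a,b}$ pulls back to $b$. Hence $\operatorname{Pic}X\to\operatorname{Pic}B_a$ is surjective. A curve with finitely generated Picard group has genus zero. ∎

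### 3.2. Generators

Let $\Pi$ be a set of representatives of the homogeneous primes of $S$ up to scalars. Write $v_f$ for the valuation of $f\in\Pi$.

**Lemma 3.2.1.** *For $f\in\Pi$, the restriction of $v_f$ to $F$ is either trivial or equal to $\operatorname{ord}_D$ for a prime divisor $D\subset X$.*

*Proof.* Let $\Lambda'$ be generated by the weights of $S/(f)$. The group $\Lambda/\Lambda'$ is generated by the weight of $f$, and it is torsion free by Lemma 2.1. If it is infinite cyclic, then the weight of a homogeneous element determines its valuation. In that case $v_f$ is trivial on $F$.

Otherwise $\Lambda=\Lambda'$. There are then homogeneous $g,g'$ prime to $f$ with $fg'/g\in F$, so $v_f(F^*)=\mathbb Z$. The residue field $F'$ of $v_f|_F$ is the field of ratios of elements of equal weight in $S/(f)$. By (1), it has transcendence degree $\dim X-1$.

Let $\xi\in X$ be the center of $v_f|_F$. Choose $\sigma$ such that $(S/(f))_\sigma$ is nonzero and its ratios generate $F'$. Take $s_0$ as in Proposition 3.1.1(1). Then $v_f$ attains its minimum on $S_\sigma$ at $s_0$, so $f\nmid s_0$. The residues of the elements of $s_0^{-1}S_\sigma\subseteq \mathcal O_{X,\xi}$ generate $F'$. Hence $F'$ is the residue field of $\xi$, and $\xi$ is the generic point of a prime divisor $D$. The valuation ring of $v_f|_F$ dominates the discrete valuation ring $\mathcal O_{X,\xi}$, so the two are equal. ∎

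Let $\Pi_\infty$ consist of the primes whose valuation is trivial on $F$. Let $\Pi_D$ consist of those whose valuation restricts to $\operatorname{ord}_D$. Each $\Pi_D$ is finite, since its members all occur in the factorization of a local equation of $D$. Put $h_D=\prod_{f\in\Pi_D}f$. Unique factorization gives, up to a nonzero scalar,
$$z=\prod_Dh_D^{\operatorname{ord}_Dz}\qquad(z\in F^*).\tag{2}$$

No $\Pi_D$ is empty. Indeed, on a product of projective spaces there is a nonconstant $z$ whose only pole is $D$. If $\Pi_D$ were empty, (2) would put $z$ in $S_0=\mathbb K$.

**Definition.** A prime divisor $D$ is *special* if $|\Pi_D|\ge2$. A prime $f\in\Pi$ is *special* if it lies in $\Pi_\infty$, or in $\Pi_D$ for a special $D$.

**Lemma 3.2.2.** *There are finitely many special primes, and every special divisor is of the form $H_{a,b}$.*

*Proof.* Let $f$ be special and let $g\ne0$ have the same weight. For every $D$ there is a prime $f'\ne f$ in $\Pi_D$. Then $\operatorname{ord}_D(g/f)=v_{f'}(g)\ge0$. So $g/f$ is constant, and $f$ spans its weight space.

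Consequently $f$ is determinantal. It is also, up to a scalar, a monomial in any given homogeneous generators of $S$. Being prime, it is a scalar multiple of one of them. This proves finiteness.

If $D$ is special, then $h_D$ is a product of determinantal semi-invariants, so it is determinantal. Choose $z\in F$ with polar divisor $D$. By (2), $zh_D$ lies in $S$, so it is a sum of determinantal semi-invariants $c$ of the same weight as $h_D$. For at least one of them, $c/h_D$ has a pole along $D$. Now apply Proposition 3.1.1(2). ∎

Choose a coordinate on each $B_a$ such that $H_{a,\infty}$ is not special. Identify a cycle on $B_a$ with the polynomial of degree at most $m_a$ vanishing on it. Then $X$ has the $\mathbb Z^r$-graded coordinate ring
$$U=\mathbb K[u_{a,e}\mid 1\le a\le r,\ 0\le e\le m_a],$$
and $H_{a,\lambda}$ has equation $\sum_e\lambda^eu_{a,e}$. For a special divisor $D$, denote this linear form by $\ell_D$.

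Define a ring homomorphism $\psi$ on $U$ by $\psi(u_{a,e})=h_{H_{a,0}}\cdot(u_{a,e}/u_{a,0})$. By (2), for every nonzero $g\in U_{\mathbf d}$ we have, up to a nonzero scalar,
$$\psi(g)=\prod_Dh_D^{\operatorname{ord}_Dg}.\tag{3}$$
In particular, $\psi$ takes values in $S$. Let $\chi_a$ be the common weight of the $\psi(u_{a,e})$. After rescaling one prime in each special $\Pi_D$, we may assume that $\psi(\ell_D)=h_D$.

**Proposition 3.2.3.** *The ring $S$ is generated by $\psi(U)$ and the special primes.*

*Proof.* The homogeneous primes generate $S$. A prime that is not special equals $h_D$ for some $D$, and this lies in $\psi(U)$ by (3). ∎

### 3.3. Weight Spaces and Relations

Call a monomial in the special primes *reduced* if it is not divisible by $h_D$ for any special $D$.

**Proposition 3.3.1.** *The nonzero weight spaces of $S$ are the spaces $\mu\,\psi(U_{\mathbf d})\cong U_{\mathbf d}$, with $\mu$ reduced and $\mathbf d\in\mathbb N^r$. Different pairs $(\mu,\mathbf d)$ give different weights.*

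*Proof.* These spaces span $S$, by Proposition 3.2.3 and the identities $h_D=\psi(\ell_D)$. The map $\psi$ is injective on $U_{\mathbf d}$ by (3).

Suppose that $\mu\psi(g)$ and $\mu'\psi(g')$ are nonzero and have equal weight, where $g\in U_{\mathbf d}$ and $g'\in U_{\mathbf d'}$. Let $z\in F$ be their ratio. For $f\in\Pi_\infty$, we have $v_f(z)=0$, so $v_f(\mu)=v_f(\mu')$. For $f\in\Pi_D$, we have
$$v_f(\mu)-v_f(\mu')=\operatorname{ord}_Dz-\operatorname{ord}_Dg+\operatorname{ord}_Dg'.$$
The right side does not depend on $f\in\Pi_D$. Each of $\mu$ and $\mu'$ omits some prime of $\Pi_D$, so this number is zero. Hence $\mu=\mu'$. Moreover, the divisors of $g$ and $g'$ are linearly equivalent, so $\mathbf d=\mathbf d'$. ∎

**Corollary 3.3.2.** *There is an isomorphism*
$$U[x_f\mid f\text{ special}]\Big/\Big(\prod_{f\in\Pi_D}x_f-\ell_D\ \Big|\ D\text{ special}\Big)\xrightarrow{\ \sim\ }S.\tag{4}$$

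*Proof.* The left side is spanned over $U$ by the reduced monomials. Proposition 3.3.1 shows that their images form a $U$-basis of $S$. ∎

### 3.4. Main Result

*Proof of Theorem A.* By Lemma 3.2.2, each relation in (4) involves the coordinates of only one factor of $X$. So (4) is the asserted tensor product. The variables $y_i$ correspond to $\Pi_\infty$, and $\mathbf p_a$ lists the numbers $|\Pi_D|$ for the special divisors $D=H_{a,\lambda}$.

For a monomial order refining total degree, the relations have pairwise coprime leading terms. Hence they form a regular sequence. By the Vandermonde determinant, the linear parts of the $k_a$ relations in the $a$-th factor span a space of dimension $\min(k_a,m_a+1)$. The codimension is therefore $\sum_a\max(0,k_a-m_a-1)$.

Comparing the dimension of (4) with (1) gives
$$\operatorname{rank}\Lambda=r+s+\sum_{D\text{ special}}(|\Pi_D|-1)\ \ge\ \sum_a(k_a+1).\tag{5}$$
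The scalars in $\mathrm{GL}_\beta$ act trivially, so $\operatorname{rank}\Lambda\le|Q_0|-1$. Suppose that $J=\{a\mid k_a>m_a+1\}$ is nonempty. Then the codimension is
$$\sum_{a\in J}(k_a+1)-\sum_{a\in J}(m_a+2)\le|Q_0|-4.$$
Sharpness and the converse are proved in Section 4.1. ∎

*Proof of the Corollary.* By [CBS02, Theorem 1.1], $\mathcal C=\overline{\mathcal C_1\oplus\dots\oplus\mathcal C_n}$ for irreducible components $\mathcal C_i$ whose general modules are indecomposable. Since $A$ is tame, the indecomposables of dimension vector $\beta_i$ lie in the orbits through finitely many curves and points. Thus $\mathcal C_i$ is the closure of the union of the orbits through one curve or one point. It therefore contains an orbit of codimension at most one, and Theorem A applies. ∎

We also obtain an analogue, for quivers with relations, of the saturation theorem of [DW00].

**Corollary 3.4.1.** *Under the hypotheses of Theorem A, suppose that $S_{e\sigma}\ne0$ for some $e\ge1$. Then $S_\sigma\ne0$, and there is $\mathbf d\in\mathbb N^r$ such that*
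$$\dim S_{j\sigma}=\prod_a\binom{jd_a+m_a}{m_a}\qquad\text{for all }j\ge0.$$

*Proof.* Lemma 2.1 with $\mathfrak p=0$ gives $\sigma\in\Lambda$. The group $\Lambda$ is generated by the $\chi_a$ and the weights of the special primes. The relations imposed on these generators by (4) define a free abelian group of the rank given in (5), so there are no others.

Thus there is a unique integral expression $\sigma=\sum d_a\chi_a+\sum e_f\operatorname{wt}(f)$ in which $\min_{f\in\Pi_D}e_f=0$ for each special $D$. Replacing $\sigma$ by $j\sigma$ multiplies all coefficients by $j$. By Proposition 3.3.1, a weight space is nonzero exactly when all its coefficients are nonnegative, and it is then isomorphic to $U_{\mathbf d}$. ∎

## 4. Examples

We first complete the proof of Theorem A. We then show that neither of its hypotheses can be dropped.

### 4.1. Example 1: Every ring on the list occurs

We begin with factoriality. Let $B$ be a Noetherian domain, let $0\ne\ell\in B$, and put $B'=B[x_1,\dots,x_p]/(x_1\cdots x_p-\ell)$. The monomials not divisible by $x_1\cdots x_p$ form a $B$-basis of $B'$. It follows that $B'$ embeds in $B[x_1^{\pm1},\dots,x_{p-1}^{\pm1}]$, so it is a domain.

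Suppose that $B$ is a UFD and $\ell$ is prime. Each $B'/(x_j)$ is a polynomial ring over $B/(\ell)$, so $x_j$ is prime. By Nagata's criterion, $B'$ is a UFD. If $\ell'$ is a prime of $B$ not associate to $\ell$, the previous paragraph applied to $B/(\ell')$ shows that $B'/(\ell')$ is a domain containing $B/(\ell')$. Such primes therefore stay prime and pairwise non-associate. By induction on the number of relations, all rings in Theorem A are UFDs.

The realization below is essentially in [SW99, DL00]; we include a proof. Take vertices $0$ and $\omega$, two arrows $\alpha_0,\alpha_1:0\to\omega$, and $k$ further arms from $0$ to $\omega$, of lengths $p_1,\dots,p_k$. Require the path along the $i$-th arm to equal $\alpha_0+\lambda_i\alpha_1$. This defines a canonical algebra. Eliminating the redundant arrows makes the presentation admissible and does not change the module varieties.

For $\beta=(1,\dots,1)$, the module variety is $\mathcal C_1=\operatorname{Spec}T(1,\mathbf p,\boldsymbol\lambda)$. It has dimension $|Q_0|$, and its general orbits have dimension $|Q_0|-1$. If all $p_i=2$ and $k\ge3$, the codimension of the ring is $k-2=|Q_0|-4$. These are Examples 2 and 3 of [PPW23], and they show that our bound is sharp.

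Now let $\mathcal C=\overline{\mathcal C_1^{\oplus m}}$. In dimension vector $(m,\dots,m)$, the open set on which all arrows of the $k$ arms are invertible is irreducible. Its general point lies in $\mathcal C$, because a general pencil of square matrices is diagonalizable. Hence $\mathcal C$ is an irreducible component.

The nonzero weight spaces of $\mathbb K[\mathcal C_1]$ are the spaces $\mu\,\mathbb K[\alpha_0,\alpha_1]_d$, where $\mu$ is a monomial in the arrows of the arms that contains no complete arm. Restrict a semi-invariant of weight $\sigma$ on $\mathcal C$ to $\mathcal C_1^m$. The result has weight $\sigma$ in each factor, and it is symmetric because $\sum_x\sigma(x)=0$. This embeds $\mathrm{SI}(Q,\mathcal C)$ in
$$\bigoplus_{\mu,d}\mu^{\otimes m}\big(\mathbb K[\alpha_0,\alpha_1]_d^{\otimes m}\big)^{\mathfrak S_m}=\bigoplus_{\mu,d}\mu^{\otimes m}\,\mathbb K[u_0,\dots,u_m]_d\cong T(m,\mathbf p,\boldsymbol\lambda).$$
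Here $\sum_eu_ez^e=\prod_{l=1}^m(\alpha_0^{(l)}+z\alpha_1^{(l)})$, and the equality is the fundamental theorem on symmetric polynomials.

The generators of this ring are the restrictions of the coefficients of $\det(\alpha_0+z\alpha_1)$ and of the determinants of the arrows in the arms. Thus $\mathrm{SI}(Q,\mathcal C)\cong T(m,\mathbf p,\boldsymbol\lambda)$. Products of algebras give tensor products, and the quiver $1\to2$ with $\beta=(1,1)$ gives $\mathbb K[y]$. This completes the proof of Theorem A.

### 4.2. Example 2: Factoriality is needed

Consider $1\rightrightarrows2\rightrightarrows3\rightrightarrows4$ with successive pairs of arrows $a_0,a_1$; $b_0,b_1$; $c_0,c_1$. Impose $b_0a_1=b_1a_0$ and $c_0b_1=c_1b_0$, and take $\beta=(1,1,1,1)$. The closure of the open set $(b_0,b_1)\ne0$ is the variety of $2\times3$ matrices of rank at most one. It has dimension four and has orbits of dimension three. Its semi-invariant ring is its coordinate ring, which has codimension two and needs three relations.

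### 4.3. Example 3: Two parameters are too many

Take the five subspace quiver with $\beta=(1,1,1,1,1;2)$. The general representation is a brick whose orbit has codimension two. The semi-invariant ring is the Plücker ring of $\operatorname{Gr}(2,5)$. It is a UFD of codimension three that needs five relations.

## 5. The Case of Linear Actions

Let $G$ and $V$ be as in Theorem B, and put $S=\mathbb K[V]^{[G,G]}$. This is a UFD graded by the characters of $G$, with $S_0=\mathbb K$. Every invariant rational function on $V$ is a ratio of semi-invariants. By Rosenlicht's theorem, the field of these ratios has transcendence degree one. So the grading has complexity one, meaning that $\dim S=\operatorname{rank}\Lambda+1$.

By [HHS11, Theorem 1.9 and Lemma 1.8], such a ring is a polynomial ring or has a graded presentation
$$S=\mathbb K[u,v,x_{ij},y_1,\dots,y_s]\Big/\Big(\prod_jx_{ij}^{l_{ij}}-\ell_i(u,v)\ \Big|\ 1\le i\le k\Big).\tag{6}$$
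Here the $l_{ij}$ are positive, the $\ell_i$ are pairwise independent linear forms, and the $x_{ij}$ are pairwise non-associate primes. The elements $u,v$ have a common weight $\chi$. The only relations among the weights are those forced by these conditions, so
$$S_{d\chi}=\mathbb K[u,v]_d\qquad(d\in\mathbb Z).\tag{7}$$
Put $N_i=\sum_jl_{ij}$.

The following proof starts from a dual differential operator, as in Sato's theory of $b$-functions. The use of symbols of operators of negative degree as an obstruction is known for section rings; see [Mal21] and its references. The new point is a vanishing condition along the lines $\ell_i=0$.

**Proposition 5.1.** *For any presentation (6) with the properties above, $\sum_{i=1}^k(1-1/N_i)<2$.*

*Proof.* We may assume that $k\ge2$.

*Step 1: the operator.* Choose a nonzero homogeneous component of $u\in\mathbb K[V]$, say of degree $d$. It spans a $G$-stable line in $\operatorname{Sym}^dV^*$. Projection onto this line along a $G$-stable complement defines a semi-invariant $\partial\in\operatorname{Sym}^dV$ of weight $-\chi$. We view $\partial$ as a differential operator with constant coefficients. It maps $S_\sigma$ to $S_{\sigma-\chi}$, and $(\partial u)(0)\ne0$. By (7), it restricts to a nonzero endomorphism of $\mathbb K[u,v]$ of degree $-1$.

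*Step 2: its form along one line.* Fix $i$ and drop it from the notation. Write $t=\ell_i=x^l$ and $N=N_i$, and put $w=\ell_{i'}$ for some $i'\ne i$. No $x_j$ divides $w$.

Let $e$ be a vector of nonnegative exponents and let $\gamma\in\mathbb N$. By the Leibniz rule, $\partial(x^ew^\gamma)/(x^ew^\gamma)$ is a polynomial in $(e,\gamma)$ with coefficients in $\mathbb K(V)$. Its values lie in the weight $-\chi$ part of $S[1/(tw)]$, and hence so do its coefficients. By (7), there are finitely many polynomials $\Phi_\rho$ over $\mathbb K$, indexed by integers $\rho$, such that
$$\partial(x^ew^\gamma)=x^ew^\gamma\sum_\rho\Phi_\rho(e,\gamma)\,t^{-\rho}w^{\rho-1}.$$

A nonzero term of index $\rho$ has $x_j$-adic valuation $e_j-\rho l_j$. These valuations are distinct, and the left side lies in $S$. Hence $\Phi_\rho(e,\gamma)=0$ whenever $e_j<\rho l_j$. For $\rho>0$, it follows that $\Phi_\rho$ is divisible by
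$$\prod_j\ \prod_{c=0}^{\rho l_j-1}(e_j-c).$$
Therefore $\phi_\rho(\alpha,\gamma):=\Phi_\rho(\alpha l,\gamma)$ is divisible by a polynomial in $\alpha$ alone of degree $\rho N$.

On $\mathbb K[t,w]=\mathbb K[u,v]$, the map $\partial$ is the differential operator
$$\sum_\rho t^{-\rho}w^{\rho-1}\phi_\rho(t\partial_t,w\partial_w).$$
It preserves polynomials, so it has polynomial coefficients. Let $q$ be its order and $\Theta$ its principal symbol. The function $\Theta$ on the cotangent bundle of the plane does not depend on $i$. In the coordinates $\xi,\eta$ dual to $t,w$,
$$\Theta=\sum_\rho t^{-\rho}w^{\rho-1}\phi_\rho^{(q)}(t\xi,w\eta),$$
where $\phi_\rho^{(q)}$ is the part of degree $q=\max_\rho\deg\phi_\rho$. Thus $\Theta$ has degree $q-1$ in $(t,w)$ and degree $q$ in $(\xi,\eta)$.

Consider a monomial of $\Theta$ in which $t$ and $\xi$ have exponents $a$ and $b$. It comes from the term $\rho=b-a$. If $\rho>0$, then $\alpha^{\rho N}$ divides $\phi_\rho^{(q)}$, so $b\ge\rho N$. Whatever the sign of $\rho$, we get
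$$a\ge b\,(1-1/N).\tag{8}$$

*Step 3: counting zeros.* Let $E=t\xi+w\eta$ be the symbol of the Euler operator. Write $\Theta=E^c\Theta'$ with $E\nmid\Theta'$. Then $\Theta'$ has bidegree $(q'-1,q')$ for some $q'\ge1$.

Give $t,\xi,w,\eta$ the weights $N,1-N,0,0$. Condition (8) says that the lowest weight in $\Theta$ is nonnegative. Lowest weights add under multiplication, and the lowest weight in $E$ is zero. Hence $\Theta'$ also satisfies (8).

Put $g(t,w)=\Theta'(t,w,-w,t)$. The points $(t,w,-\kappa w,\kappa t)$ with $\kappa\in\mathbb K$ are dense in the irreducible quadric $E=0$. Hence $g$ is a nonzero binary form of degree $2q'-1$. Up to a scalar it does not depend on $i$, since it is the value of $\Theta'$ on the one-form $t\,dw-w\,dt$.

By (8), every monomial of $\Theta'$ contributes to $g$ a term whose order in $t$ is
$$a+q'-b\ \ge\ q'-b/N\ \ge\ q'(1-1/N).$$
So $g$ vanishes to order at least $q'(1-1/N_i)$ along each line $\ell_i=0$. This gives $q'\sum_i(1-1/N_i)\le2q'-1$. ∎

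*Proof of Theorem B.* We may assume that $S$ has the form (6). A relation with $N_i=1$ only eliminates a variable. By Proposition 5.1, at most three relations have $N_i\ge2$. If there are at most two, their linear forms are independent, and $S$ is a polynomial ring. If there are three, eliminating $u,v$ and rescaling leaves a sum of three monomials. The inequality of Proposition 5.1 then reads $\sum1/N_i>1$. ∎

## 6. The Case of Hereditary Algebras

Let $Q$ be acyclic, and let $\beta=\beta_1\oplus\dots\oplus\beta_n$ be the canonical decomposition [Kac82]. Assume that each $\beta_i$ is real or isotropic. The orbit of a brick in $\mathrm{rep}_{\beta_i}(Q)$ has codimension $1-\langle\beta_i,\beta_i\rangle\le1$. Thus the affine space $\mathrm{rep}_\beta(Q)$ has one-parameter summands, and Section 3 applies to $S=\mathrm{SI}(Q,\beta)$. We choose constant maps $M_i$ for the real roots, and identical maps for equal roots.

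**Proposition 6.1.** *Each factor $T(m_a,\mathbf p_a,\boldsymbol\lambda_a)$ of $S$ satisfies $\sum_j(1-1/p_{a,j})<2$.*

*Proof.* Choose $i\in I$ in the $a$-th class. Then $\beta_i$ is isotropic. Put $S'=\mathrm{SI}(Q,\beta_i)$, and mark the objects of Section 3 for this ring with primes. Fixing the other summands $M_l(t_l)$ at general values defines a restriction homomorphism $\operatorname{res}:S\to S'$.

For any prescribed finite set of weights $\sigma$ of $S$, we can arrange that $\operatorname{res}(S_\sigma)=S'_\sigma$. To see this, choose $W$ as in (D1) for both rings. By (D2), $\operatorname{res}(c^\varphi)$ is $c^\varphi\in S'$ times the scalar $\pm\prod_{l\ne i}c^\varphi(M_l(t_l))$. This scalar is nonzero on a dense open subset of $W$, and the $c^\varphi$ with $\varphi$ in that subset still span $S'_\sigma$. We apply this to $\chi_a$ and to the weights of all subproducts of the $h_D$ with $D$ special.

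As $t_i$ varies, the $a$-th coordinate of $\pi(t)$ traces out the line in $\operatorname{Sym}^{m_a}B_a$ formed by a moving point plus a fixed general cycle. Hence $S'_{\chi_a}$ has dimension two. For the same reason, the elements $\operatorname{res}(h_D)$ for the special divisors $D=H_{a,\lambda}$ are nonzero and pairwise non-proportional.

Apply Section 3 to $S'$ with $n=1$. By Proposition 3.3.1, we have $X'=\mathbb P^1$ and $S'_{\chi_a}=\mu\,\psi'(U'_1)$ for some reduced monomial $\mu$. So, up to scalars,
$$\operatorname{res}(h_D)=\mu\,h'_{b(D)}$$
for pairwise distinct points $b(D)\in X'$.

We claim that $|\Pi_D|\le|\Pi'_{b(D)}|$. Each prime factor of the squarefree element $h'_{b(D)}$ divides $\operatorname{res}(f)$ for some $f\in\Pi_D$. If the claim failed, $h'_{b(D)}$ would divide $\operatorname{res}(g)$ for a proper subproduct $g$ of $h_D$. Since $g$ is reduced, it spans its weight space, and hence so does $\operatorname{res}(g)$. But a nonzero homogeneous multiple of $h'_{b(D)}$ lies in a weight space of dimension at least two. This contradiction proves the claim.

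The presentation (4) of $S'$ has the form (6) and satisfies (7). Proposition 5.1 now gives
$$\sum_D\Big(1-\frac1{|\Pi_D|}\Big)\le\sum_{b\in X'}\Big(1-\frac1{|\Pi'_b|}\Big)<2,$$
where $D$ runs over the special divisors of the $a$-th factor. ∎

*Proof of Theorem C.* By Proposition 6.1, $k_a\le3$ for all $a$. The $a$-th factor is therefore a polynomial ring unless $k_a=3$ and $m_a=1$. In that case it is a hypersurface of the stated form. Equal roots with indices in $I$ belong to the same class. So a class with $m_a=1$ consists of an isotropic root that occurs exactly once. ∎

## References

[Bob15] G. Bobiński, *Semi-invariants for concealed-canonical algebras*, J. Pure Appl. Algebra 219 (2015); arXiv:1212.4013.

[CBS02] W. Crawley-Boevey, J. Schröer, *Irreducible components of varieties of modules*, J. Reine Angew. Math. 553 (2002).

[CK18] C. Chindris, R. Kinser, *Decomposing moduli of representations of finite-dimensional algebras*, Math. Ann. 372 (2018); arXiv:1705.10255.

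[DL00] M. Domokos, H. Lenzing, *Invariant theory of canonical algebras*, J. Algebra 228 (2000).

[Dom02] M. Domokos, *Relative invariants for representations of finite dimensional algebras*, Manuscripta Math. 108 (2002).

[DW00] H. Derksen, J. Weyman, *Semi-invariants of quivers and saturation for Littlewood–Richardson coefficients*, J. Amer. Math. Soc. 13 (2000).

[DW11] H. Derksen, J. Weyman, *The combinatorics of quiver representations*, Ann. Inst. Fourier 61 (2011).

[DZ01] M. Domokos, A. Zubkov, *Semi-invariants of quivers as determinants*, Transform. Groups 6 (2001).

[HHS11] J. Hausen, E. Herppich, H. Süß, *Multigraded factorial rings and Fano varieties with torus action*, Doc. Math. 16 (2011); arXiv:0910.3607.

[HS10] J. Hausen, H. Süß, *The Cox ring of an algebraic variety with torus action*, Adv. Math. 225 (2010).

[Kac82] V. Kac, *Infinite root systems, representations of graphs and invariant theory, II*, J. Algebra 78 (1982).

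[Kin94] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).

[KW11] W. Kraśkiewicz, J. Weyman, *Generic decompositions and semi-invariants for string algebras*, arXiv:1103.5415.

[Mal21] D. Mallory, *Bigness of the tangent bundle of del Pezzo surfaces and D-simplicity*, Algebra Number Theory 15 (2021); arXiv:2002.11010.

[Pan99] D. Panyushev, *Complexity and rank of actions in invariant theory*, J. Math. Sci. 95 (1999).

[PPW23] C. Paquette, D. Prasad, D. Wehlau, *Semi-invariant rings: UFD and codimension one orbits*, arXiv:2306.08263.

[PV94] V. Popov, E. Vinberg, *Invariant theory*, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

[PW18] C. Paquette, J. Weyman, *Isotropic Schur roots*, Transform. Groups 23 (2018); arXiv:1605.05719.

[SK77] M. Sato, T. Kimura, *A classification of irreducible prehomogeneous vector spaces and their relative invariants*, Nagoya Math. J. 65 (1977).

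[SVdB01] A. Schofield, M. Van den Bergh, *Semi-invariants of quivers for arbitrary dimension vectors*, Indag. Math. 12 (2001).

[SW99] A. Skowroński, J. Weyman, *Semi-invariants of canonical algebras*, Manuscripta Math. 100 (1999).

[SW00] A. Skowroński, J. Weyman, *The algebras of semi-invariants of quivers*, Transform. Groups 5 (2000).
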